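# OPTIMALITY OF PATTERSON'S CROSSOVER DESIGNS IN THE UNRESTRICTED CLASS

Claude

*Autonomous unpublished manuscript*

Consider a Patterson crossover design with $v$ treatments, $p$ periods ($3\le p\le v$) and $n=vt$ subjects, in which each treatment follows every other treatment $\lambda$ times. With no restriction on the competing designs, we show that for direct effects it is (a) universally optimal (UO) if $t\le (p-1)^2/2$ or $\lambda=1$, and (b) A-, D- and E-optimal if $\lambda\le (p-1)^2/2$. For $p=v\ge25$ we show that (c) it is UO if and only if $t\le(v-1)^2$.

Further, we show that (d) a Patterson design with the smallest possible number of subjects need not be UO for direct effects, and (e) no Patterson design with $n>v$ is UO for residual effects.

**1. Introduction.** In a crossover experiment each subject receives a sequence of treatments, so that comparisons can be made within subjects. A treatment may then have a residual effect in the period after its application, in addition to its direct effect. Williams [14] constructed designs balanced for both kinds of effect when $p=v$, and Patterson [10] did so for $p\le v$.

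Hedayat and Afsarinejad [2] and Cheng and Wu [1] proved that balanced designs with $p=v$ are UO in restricted classes. Kunert [6] removed the restrictions for direct effects when $t=1$, and when $t=2$ and $v\ge6$. He also showed that optimality is lost for large $t$, and that it can fail for residual effects. Hedayat and Yang extended the range for direct effects to $t\le(v-1)/2$ in [3], and to $t\le(v+2)/2$ for $v\le12$ in [4]. These are the widest ranges known to us, and they concern only $p=v$.

Stufken [13] and Kushner [8, 9] obtained designs which are UO among all designs; see also [4]. In these designs some subjects receive the same treatment in the last two periods, and $n$ is large.

For $p\le v$, Shah, Bose and Raghavarao [12] proved that Patterson designs are UO for direct effects, and for residual effects, among connected designs in which no treatment follows itself. They asked whether the smallest Patterson designs remain UO without this restriction, and suggested that they might at least be A-optimal.

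In this paper we first remove the restriction for direct effects when $t\le(p-1)^2/2$ or $\lambda=1$. For $p=v$ this replaces the linear bounds of [3, 4] by a quadratic one. We then prove A-, D- and E-optimality in a wider range, which includes all 18 designs listed in [12].

Next, for $p=v$, we locate the point at which optimality ends. A balanced design is inadmissible whenever $t>(v-1)^2$, and it is UO for $t\le(v-1)^2$ if $v\ge25$. The latter statement is false for $v=4$. Finally, we show that the answer to the question in [12] is negative in general, for direct as well as residual effects.

Three matters are not settled here. They are the range $(v-1)^2/2<t\le(v-1)^2$ for $p=v\le24$, the exact range of UO when $p<v$, and residual effects when $n=v$.

Our starting point is the bound on the trace by a quadratic in one variable, due to Kushner [8]; see also Kunert and Martin [7]. The device of repeating a treatment in the last period is taken from [6, 13]. We replace Kushner's variable by a matrix, which measures the loss of balance caused by the repetitions, and then use the fact that frequencies are integers.

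**2. Preliminaries.** Let $\Omega$ be the class of all assignments of $v$ treatments to $p$ periods on $n=vt$ subjects. Throughout, $3\le p\le v$. A Patterson design $d^*$ has the following properties:

(a) Each period contains each treatment $t$ times.

(b) The subjects are the blocks of a balanced incomplete (or complete) block design, both with and without the last period.

(c) Each treatment immediately follows every other treatment $\lambda=t(p-1)/(v-1)$ times.

(d) The subjects ending with a given treatment receive every other treatment $\lambda$ times in all.

We assume that such a design exists. The observations are uncorrelated with equal variance. The mean of an observation is the sum of period, subject, direct and residual effects, with no residual effect in the first period. Put
$$k=p-1,\qquad g=kv-1,\qquad x_0=v/g .$$

Let $H_m=I_m-J_m/m$ and $H=H_v$. Let $T$ and $F$ be the $np\times v$ incidence matrices of direct and residual effects, with columns $T_i$ and $F_i$. Write
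$$P=1_n\otimes I_p,\qquad B=I_n\otimes H_p,\qquad Q=H_n\otimes H_p,\qquad A=F^\top BF .$$
The information matrix for direct effects is
$$C_d=T^\top QT-T^\top QF(F^\top QF)^-F^\top QT .$$
For $d^*$ we have ([12], (2.9))
$$T^\top QT=v\lambda H,\qquad F^\top QT=-(v\lambda/p)H,\qquad F^\top QF=(\lambda g/p)H. \tag{2.1}$$
Thus $C^*=C_{d^*}$ is a multiple of $H$, with trace $nk(1-x_0/p)$.

As in [12], a design is UO if it minimizes every criterion which is invariant under relabeling of treatments, is nonincreasing in the Loewner order, and is not increased by averaging over relabelings. The average of $C_d$ over all relabelings is a multiple of $H$, and minus the trace is one such criterion. Hence, as in Kiefer [5], $d^*$ is UO if and only if
$$D(d)=\operatorname{tr}C_d-\operatorname{tr}C^*\le0$$
for every competitor $d$. The same holds for residual effects.

Matrix norms are Frobenius norms, and $\varepsilon_i$ is the $i$th unit vector of $\mathbb R^v$. For a design $d$, let

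- $z_i$ be the number of times treatment $i$ follows itself, and $z=\sum z_i$;
- $r_i$ and $\tilde r_i$ be its replications in all periods and in the first $k$ periods;
- $t+e_{ij}$ be its frequency in period $j$, with $e_i=(e_{i1},\dots,e_{ip})^\top$ and $\tilde e_i=(0,e_{i1},\dots,e_{ik})^\top$;
- $\rho_i$, $\tilde\rho_i$ and $\hat\rho_i$ be the sums of the $e_{ij}$ over all, the first $k$ and the last $k$ periods.

Note that $\sum_ie_i=0$. Let $E$ and $\tilde E$ have rows $e_i^\top$ and $\tilde e_i^\top$, and let $U(x)$ have columns $U_i(x)=H_p(e_i+x\tilde e_i)$.

Let $\Pi$ project onto the column space of $(BP,BF)$, and put $Z(x)=B(T+xF)H$. Then $C_d=Z(x)^\top(I-\Pi)Z(x)$ for every real $x$. Since $P^\top Z(x)=U(x)$,
$$\|\Pi Z(x)\|^2\ge\|U(x)\|^2/n. \tag{2.2}$$
For any $V$ with $\Pi V=V$,
$$\|\Pi Z(x)\|^2\ge2\langle Z(x),V\rangle-\|V\|^2. \tag{2.3}$$
A vector $y$ with first coordinate zero satisfies $\|H_py\|^2\ge\|y\|^2/p$, so
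$$\operatorname{diag}(\tilde r)/p\le A\le\operatorname{diag}(\tilde r). \tag{2.4}$$

We call a design *regular* if each subject receives distinct treatments, except that the last period may repeat the preceding one.

LEMMA 2.1. *For a regular design,*
$$D(d)=\frac{t}{pkg}-\|\Pi Z(1/k)\|^2=\frac{2z}{pg}-\|\Pi Z(x_0)\|^2. \tag{2.5}$$
*If $t\le kv$, every design with $D(d)>0$ is regular.*

PROOF. Suppose that a subject receives treatment $i$ in $m$ of the first $k$ periods and $s\in\{0,1\}$ times in the last, and that $i$ follows itself $a$ times on this subject. Its contribution to $\|B(T_i+xF_i)\|^2$ is
$$\frac{k(m+s)+(kx^2-2x)m}{p}+\Big\{2xa-\frac{1+x}{p}\big[(1+x)m(m-1)+2ms\big]\Big\}.$$
For a regular design this gives
$$p\|B(T_i+xF_i)\|^2=kr_i+(kx^2-2x)\tilde r_i+2(kx-1)z_i. \tag{2.6}$$
Sum over $i$ and subtract $\|B(T+xF)1_v\|^2/v=x^2tk/p$. We get
$$\|Z(x)\|^2=\operatorname{tr}C^*+\frac{tkg}{p}(x-x_0)^2+\frac{2z}{p}(kx-1).$$
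Since $kx_0-1=1/g$, (2.5) follows.

At $x=1/k$ the term in braces is $2(a-ms)/k-pm(m-1)/k^2$. It vanishes for regular patterns. It is $-2/k$ for the other pattern with $m=1$. It is at most $-2/k^2$ for $m\ge2$, because $a\le m-1+s$. Hence a design which is not regular has $D(d)\le t/(pkg)-2/k^2$, which is negative when $t\le kv$. ∎

**3. UO for direct effects in the design class $\Omega$.** In this section we prove the following result.

THEOREM 3.1. *If $t\le(p-1)^2/2$ or $\lambda=1$, then $d^*$ is UO for direct effects in $\Omega$.*

We first bound $D(d)$ for an arbitrary regular design. The $i$th diagonal element of $F^\top Z(x)$ is
$$\{kz_i+(kx-1-x/v)\tilde r_i\}/p,$$
which equals $kz_i/p$ at $x=x_0$. Take $V=BF\operatorname{diag}(s)H$ in (2.3). Since $A_{ii}=k\tilde r_i/p$, (2.4) gives
$$\|V\|^2=\sum_is_i^2A_{ii}-\frac{s^\top As}{v}\le\frac{g}{pv}\sum_is_i^2\tilde r_i .$$
Choose $s_i=kvz_i/(g\tilde r_i)$, with $s_i=0$ if $z_i=0$. Then (2.5) yields
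$$D(d)\le\frac1{pg}\sum_{i:\,z_i>0}z_i\Big(2-\frac{vk^2z_i}{\tilde r_i}\Big). \tag{3.1}$$

Now assume one of the conditions of the theorem, and suppose that $D(d)>0$. By Lemma 2.1, $d$ is regular. By (3.1), some treatment $a$ has $\tilde r_a>vk^2/2$. Since $\tilde r_a\le n=vt$, this is impossible when $t\le k^2/2$.

Let then $\lambda=1$, so that $\sum\tilde r_i=v(v-1)$. If some $\tilde r_i=0$, the first $k$ coordinates of $e_i+\tilde e_i/k$ are $-t,-t-t/k,\dots,-t-t/k$. As $(k^2-1)g\ge k^2v$, we obtain
$$\frac{\|U_i(1/k)\|^2}{n}\ge\frac{t(k-1)}{vk^3}\ge\frac t{pkg}.$$
This contradicts (2.2) and (2.5).

Thus every $\tilde r_i$ is positive. The matrix $M=F^\top(pB)(kT+F)$ has integer entries and row sums $\tilde r_i$. Hence row $i$ of $MH$ has squared norm at least $\tilde r_i(1-\tilde r_i/v)^+$. Also $F^\top Z(1/k)=MH/(pk)$. Projecting onto the columns of $BF$ and using (2.4), we get
$$\|\Pi Z(1/k)\|^2\ge\frac1{p^2k^2}\sum_i\Big(1-\frac{\tilde r_i}v\Big)^+\ge\frac{1}{p^2k^2}\cdot\frac{\tilde r_a}{v}>\frac2{p^2k^2}.$$
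The middle inequality holds because $\sum_i(1-\tilde r_i/v)=1$. But $t/(pkg)<1/(pk^3)\le2/(p^2k^2)$, which contradicts (2.5). This proves the theorem. ∎

Table 1 gives the parameters of the designs listed in [12]. Theorem 3.1 covers all of them except $(p,v)=(3,8)$ and $(4,8)$. The next section covers all 18.

TABLE 1

| $p$ |3|3|3|3|4|4|4|4|4|5|5|5|5|5|6|6|6|6|
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $v$ |3|7|8|11|4|5|7|8|13|5|7|8|11|13|6|7|8|11|
| $t$ |2|3|7|5|1|4|2|7|4|2|3|7|5|3|1|6|7|2|
| $\lambda$ |2|1|2|1|1|3|1|3|1|2|2|4|2|1|1|5|5|1|

**4. A-, D- and E-optimality in the design class $\Omega$.** We now show that the usual criteria allow a wider range, which includes every Patterson design with $n\le v(v-1)$.

THEOREM 4.1. *If $\lambda\le(p-1)^2/2$, then $d^*$ is A-, D- and E-optimal for direct effects in $\Omega$.*

The hypothesis says that $t\le k(v-1)/2$. It suffices to prove D-optimality. Indeed, the $v-1$ nonzero eigenvalues of $C^*$ are equal, and the harmonic mean and the minimum of a set of eigenvalues do not exceed their geometric mean. For the same reason we need only consider designs with $D(d)>0$, and these are regular.

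Put $c=\operatorname{tr}C^*/v$. We shall find a linear function $\ell$ such that
$$(C_d)_{ii}\le c\exp\{\ell(e_i)/(pc)\}. \tag{4.1}$$

Fix $i$, and drop this suffix from $e$, $\rho$, $\tilde\rho$ and $U$. For every $x$ we have $(C_d)_{ii}\le\|Q(T_i+xF_i)\|^2$. Subtracting the period sum of squares from (2.6) gives
$$p(C_d)_{ii}\le pc+\frac{tkg}{v}(x-x_0)^2+2(kx-1)z_i+\ell_x(e)-\frac pn\|U(x)\|^2, \tag{4.2}$$
where
$$\ell_x(e)=k\rho+(kx^2-2x)\tilde\rho-\frac{2x}{v}Y(x),\qquad Y(x)=\rho+x\tilde\rho-pe_1 .$$
Note that $-Y(x)/p$ is the first coordinate of $U(x)$. Take $\ell=\ell_{x_0}$. If $z_i=0$, the choice $x=x_0$ proves (4.1).

If $z_i\ge1$, choose $x=2/k-x_0$, so that $0<x<1/k$. Let $w=e+x\tilde e$ and $Y=Y(x)$. Define $W\ge0$ by
$$W^2=pk\sum_{j\ge2}(w_j-\bar w)^2,$$
where $\bar w$ is the mean of $w_2,\dots,w_p$. Then
$$pk\|U(x)\|^2=Y^2+W^2,\qquad \ell_x(e)-\ell(e)=\frac{4(Y+x_0\tilde\rho)}{kvg}.$$
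Using $t\le k(v-1)/2$ in (4.2), we find
$$p(C_d)_{ii}\le pc+\ell(e)+\frac{4\Xi}{kvg},\qquad \Xi=x_0\tilde\rho-\tfrac12\{k-1+(Y-1)^2+W^2\}. \tag{4.3}$$
If $\Xi\le0$, (4.1) follows. So suppose that $\Xi>0$, and hence $\tilde\rho>0$. We claim that $\ell(e)\ge2\sqrt\Xi$.

Put $a_j=(-x)^{p-j}$ and $\sigma=\sum a_j$, and let $\bar a$ be the mean of $a_2,\dots,a_p$. We have $e_p=\sum a_jw_j$ and $\sum w_j=e_p+(1+x)\tilde\rho$. Therefore
$$(p-\sigma)e_p=\sigma(1+x)\tilde\rho+(\bar a-a_1)Y+p\sum_{j\ge2}a_j(w_j-\bar w).$$
The bounds $0<x<1/k\le1/2$ give
$$\tfrac45\le \frac{k}{p-\sigma}\le1,\qquad \sigma(1+x)\ge\tfrac{15}{16},\qquad|\bar a-a_1|\le\tfrac12,\qquad\sum a_j^2\le\tfrac43 .$$
Hence $ke_p\ge\frac34\tilde\rho-\frac12|Y|-\sqrt2\,W$. Since $g\ge5$ and $x_0\le3/5$, it follows that
$$\begin{aligned}
\ell(e)&=ke_p+\Big(k-\frac1k-\frac3{kg^2}\Big)\tilde\rho-\frac{2Y}g\ \ge\ 2.1\tilde\rho-|Y|-\sqrt2\,W\\
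&\ge\tfrac72\Xi+\tfrac74\{1+(Y-1)^2+W^2\}-|Y|-\sqrt2\,W\ \ge\ \tfrac72\Xi+\tfrac9{28}\ \ge\ 2\sqrt\Xi .
\end{aligned}$$
This proves the claim. Put $\xi=\ell(e)/(pc)>0$. As $pc\le vkt\le kvg/2$, (4.3) gives $(C_d)_{ii}\le c(1+\xi+\xi^2/2)$, and (4.1) follows.

Since $\sum e_i=0$, (4.1) implies $\prod_i(C_d)_{ii}\le c^v$. We may assume that $C_d$ has rank $v-1$. Let $\theta$ be the product of its nonzero eigenvalues, so that each principal minor of order $v-1$ equals $\theta/v$. Rescale $C_d$ to have unit diagonal, and apply the arithmetic–geometric mean inequality to the nonzero eigenvalues of the rescaled matrix. This gives
$$\frac{\theta\operatorname{tr}C_d}{v\prod_i(C_d)_{ii}}\le\Big(\frac v{v-1}\Big)^{v-1}.$$
As $\operatorname{tr}C_d>vc$, we get $\theta<\{vc/(v-1)\}^{v-1}$, which is the value for $d^*$. ∎

**5. The exact range of UO when $p=v$.** Here the Patterson designs are the balanced uniform designs, and $\lambda=t$.

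THEOREM 5.1. *Let $p=v\ge3$.*

(i) *If $t>(v-1)^2$, some design $d$, uniform on periods, has $C_d\ge C^*$ and $C_d\ne C^*$. Thus $d^*$ is not UO, A-optimal or D-optimal.*

(ii) *If $t\le(v-1)^2$, then $d^*$ is UO for direct effects among designs uniform on periods.*

(iii) *If $t\le(v-1)^2$ and $v\ge25$, then $d^*$ is UO for direct effects in $\Omega$.*

Put $\kappa=k/v$, $\gamma=(v+1)/g$ and $\beta=1+\gamma=v^2/g$. In a regular design, subject $u$ misses exactly one treatment $b_u$ in the first $k$ periods. Let $a_u$ be its last treatment, and define
$$\Gamma=\sum_u\varepsilon_{b_u}(\varepsilon_{b_u}-\varepsilon_{a_u})^\top,\qquad \Delta=F^\top T-t(J_v-I_v).$$
The treatment counts of subject $u$ are $1_v-\varepsilon_{b_u}$ in the first $k$ periods and $1_v-\varepsilon_{b_u}+\varepsilon_{a_u}$ in all periods. Hence
$$HF^\top BTH=H(\Delta-\Gamma/v-tI)H,\qquad HAH=\frac gvH\{tI+\gamma\operatorname{diag}(\tilde\rho)\}H. \tag{5.1}$$

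*Proof of* (i). Balanced uniform designs exist for all $t$ when $v$ is even, and for all even $t$ when $v$ is odd [14]. They exist for all $t\ge2$ when $v\ge5$ is odd [11]. For $v=3$, $t$ must be even, since each subject contributes zero or two of the $3t$ transitions $12$, $23$, $31$.

We may therefore form a balanced uniform design with the given $t$ as the union of two smaller ones. Relabel one of them so that the union has a subject ending in $(1,2)$ and a subject ending in $(2,1)$. Change these endings to $(1,1)$ and $(2,2)$.

With $h=\varepsilon_1-\varepsilon_2$, the new design has $E=0$, $\Delta=\Gamma=hh^\top$ and $T^\top QT=nH-2hh^\top/v$. By (5.1),
$$C_d=C^*+\frac2{vg}\Big(1-\frac{k^2}t\Big)hh^\top .$$
This proves (i).

*Proof of* (ii). Let $t\le k^2$ and suppose that $D(d)>0$. Then $d$ is regular. For the moment we do not assume that $E=0$. Write $U=U(x_0)$ and
$$R=HF^\top Z(x_0)=HR_0H,\qquad R_0=\Delta-\Gamma/v+\gamma\operatorname{diag}(\tilde\rho).$$

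Let $X=HXH$ and $W=H_pW$. By (5.1),
$$\begin{aligned}\|B(FX+PW)\|^2&=\operatorname{tr}X^\top AX+n\|W\|^2+2\operatorname{tr}X^\top\tilde EW\\
&\le\Big(t+\gamma\max_i\tilde\rho_i+\frac{\|\tilde E\|}{\sqrt g}\Big)\Big(\frac gv\|X\|^2+v\|W\|^2\Big).\end{aligned}$$
The matrix $E$ has integer entries and zero column sums. Hence $\max\tilde\rho_i\le\|E\|^2/2$ and $\|\tilde E\|\le\|E\|^2/\sqrt2$. Put $\eta=\gamma/2+1/\sqrt{2g}$. Taking $X$ proportional to $R$ and $W$ proportional to $U$ in (2.3), we obtain
$$\|\Pi Z(x_0)\|^2\ge\frac{\beta\|R\|^2+\|U\|^2}{v(k^2+\eta\|E\|^2)}.$$
In view of (2.5), we reach a contradiction once we prove
$$\beta\|R\|^2+\|U\|^2\ge2\beta\kappa^2z+\frac{2z\eta}{g}\|E\|^2. \tag{5.2}$$

We have $\Gamma_{ii}=z_i-\rho_i$, so that $\rho_i\le z_i$. With $\alpha_i=\rho_i/v+\gamma\tilde\rho_i$, the matrix $R_0$ has diagonal elements $\kappa z_i+\alpha_i$, row sums $\beta\tilde\rho_i$ and column sums $\alpha_i+\hat\rho_i$. Thus
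$$\|R\|^2=\kappa^2z+K+\sum_i\Big\{(\kappa z_i+\alpha_i)^2-\frac{\beta^2\tilde\rho_i^2+(\alpha_i+\hat\rho_i)^2}v\Big\}, \tag{5.3}$$
where $K=\sum_{i\ne j}(R_0)_{ij}^2-\kappa^2z$. We claim that
$$K\ge2\sum_{i\ne j}\Delta_{ij}^+. \tag{5.4}$$

For $i\ne j$ write $\nu_{ij}=-\Gamma_{ij}\ge0$ and $w_{ij}=(R_0)_{ij}=\Delta_{ij}+\nu_{ij}/v$. The $\nu_{ij}$ sum to $z$, and the off-diagonal $\Delta_{ij}$ sum to $-z$. Hence
$$K=\sum_{i\ne j}\{w_{ij}(w_{ij}+1)+k\nu_{ij}/v^2\}.$$
If $-1<w_{ij}<0$, then $|w_{ij}|\le k/v$ and $w_{ij}+1\le\nu_{ij}/v$. So every term is nonnegative. A term with $\Delta_{ij}\ge1$ is at least $2\Delta_{ij}$. This proves (5.4).

When $E=0$, (5.3) and (5.4) give $\|R\|^2\ge2\kappa^2z$, which is (5.2). This proves (ii).

*Proof of* (iii). We continue with $v\ge25$ and arbitrary $E$. Since $\tilde r_i\le n\le vk^2$, (3.1) gives $\sum z_i(2-z_i)>0$. Therefore
$$\sum_i(z_i-1)^2<v,\qquad z<2v. \tag{5.5}$$

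Consider one treatment, and drop its suffix except on $z_i$. Put $m=|\rho|$. Let $y=\pm e$, with the sign chosen so that $\sum y_j=m$, and put $\sigma=\sum y_j(y_j-1)\ge0$. Then $\|e\|^2=m+\sigma$. For integers $a$ and $b$ we have
$$2ab\ge-a(a-1)-b(b-1),\qquad -a\le a(a-1)/2 .$$
For $x\ge0$ these give
$$\begin{gathered}
\|e+x\tilde e\|^2\ge m+(1-2x)\sigma,\qquad \tilde\rho^2+\hat\rho^2\le2m^2+(m+1)\sigma,\\
\tilde\rho^2\le m^2+(m+1)\sigma,\qquad-\rho^--\sigma/2\le\tilde\rho\le\rho^++\sigma/2 .
\end{gathered} \tag{5.6}$$

We first show that $N=\sum\rho_i^+=\sum\rho_i^-$ satisfies
$$N\le v+1. \tag{5.7}$$
If $\rho>0$, then $m\le z_i<1+\sqrt v$. By (5.6) and the inequality $(\rho+\tilde\rho/k)^2\le(v/k)(\rho^2+\tilde\rho^2/k)$,
$$\|U_i(1/k)\|^2\ge\rho-v\rho^2/k^2 .$$
By (5.5), $\sum_{\rho_i>0}\rho_i^2\le2N+v$. By (2.2) and (2.5), $\|U(1/k)\|^2<k^3/g\le k-1+2/k$. Together these give
$$N(k^2-2k-2)<k^3+4k+1\le(k+3)(k^2-2k-2),$$
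which proves (5.7).

Next, $2z\eta/g\le4v\eta/g\le0.009$. By (5.3) and $\sum\alpha_i=0$, (5.2) will follow from $\beta K+\sum_i\Phi_i\ge0$, where
$$\Phi_i=\beta\kappa(z_i-1)(\kappa z_i+2\alpha)+\|e+x_0\tilde e\|^2-0.009\|e\|^2-\beta\Psi/v$$
and
$$\begin{aligned}\Psi&=\beta^2\tilde\rho^2+(\alpha+\hat\rho)^2-v\alpha^2+(\rho+x_0\tilde\rho)^2/\beta\\
&=\Big(1-\frac2v\Big)\rho^2+\Big(\beta+\frac\beta g\Big)\tilde\rho^2+\hat\rho^2+\frac{2\rho\hat\rho}v+2\gamma\tilde\rho\hat\rho-\frac{2\rho\tilde\rho}g .\end{aligned}$$
Bounding each cross product by $2|ab|\le a^2+b^2$ gives $\beta\Psi\le1.004\rho^2+1.138(\tilde\rho^2+\hat\rho^2)$. We also have
$$\beta\kappa^2\ge0.96,\qquad 2\beta\kappa(1+v\gamma)\le4.2,\qquad\beta\kappa\gamma\sqrt v\le0.218,\qquad2x_0\le0.084 .$$
In each of these numerical bounds the worst case is $v=25$.

By the last part of (5.6), and because $z_i=0$ forces $\rho\le0$,
$$2(z_i-1)\alpha\ge-2(1/v+\gamma)(z_i-1)^+\rho^--\gamma|z_i-1|\sigma .$$
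Since $|z_i-1|<\sqrt v$, we arrive at
$$\Phi_i\ge0.991m+0.68\sigma-\frac{1.004m^2+1.138(\tilde\rho^2+\hat\rho^2)}v+(z_i-1)^+\Big(0.96z_i-\frac{4.2\rho^-}v\Big). \tag{5.8}$$

We now show that
$$\Phi_i\ge0.859\rho_i+1.5(z_i-1)^+\qquad\text{if }\rho_i\ge-(v+1)/2. \tag{5.9}$$
Here $s=m/v\le0.52$ and $1.138(m+1)/v<0.68$. By (5.6), the first three terms of (5.8) sum to at least $0.991m-3.28m^2/v$.

If $\rho>0$, then $m\le z_i$, and this sum is at least $0.859m-0.132z_i(z_i-1)$. So (5.9) follows from $(z_i-1)^+(0.828z_i-1.5)\ge0$.

If $\rho\le0$, we need
$$vs(1.85-3.28s)+(z_i-1)^+(0.96z_i-1.5-4.2s)\ge0 .$$
The first term is nonnegative, and the second is at least $\min(0,\,0.42-4.2s)$. The concave function $25s(1.85-3.28s)+0.42-4.2s$ is positive at $s=0$ and at $s=0.52$. This proves (5.9).

If (5.9) applies to every treatment, summing it finishes the proof. Otherwise, by (5.7), there is exactly one exception $b$. For it $\rho_b=-m$ with $v/2+1\le m\le v+1$. From now on $y$, $\sigma$ and $s=m/v$ refer to $b$.

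The off-diagonal elements of $\Delta$ outside row and column $b$ sum to
$$-z-(\tilde\rho_b-z_b)-(\hat\rho_b-z_b)=2z_b-z+2m-y_1-y_p .$$
By (5.4), $\beta K$ is at least $1.5$ times this number. Also $z\le z_b+k+\sum_{i\ne b}(z_i-1)^+$. Summing (5.9) over $i\ne b$, we get
$$\beta K+\sum_i\Phi_i\ge\Phi_b+0.859m+1.5(z_b+2m-k-y_1-y_p).$$
Insert (5.8), with $\tilde\rho^2=(m-y_p)^2$ and $\hat\rho^2=(m-y_1)^2$. The right side is then at least
$$\begin{aligned}&v(4.85s-3.28s^2-1.5)+1.5+\sum_{j=1,p}\{0.63y_j(y_j-1)+\zeta y_j\}\\&\qquad+\{1.5z_b+(z_b-1)^+(0.96z_b-4.2s)\},\end{aligned}$$
where $\zeta=1.138(2m-1)/v-1.5$ lies in $[-0.37,0.83]$.

As the $y_j$ are integers, the sum over $j$ is at least $-0.74$. The last brace is nonnegative, since $s\le1.04$. The first term is positive for $1/2\le s\le1$. For $m=v+1$ it equals $0.07v-1.71-3.28/v>-0.1$. The total is therefore positive, and (5.2) holds. ∎

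Some condition on $v$ is needed in (iii). Let $v=4$ and $t=9$. Start with all 24 permutations together with three Williams squares. Replace the sequences
$$3241,\ 3421,\ 4312,\ 1432,\ 1423,\ 2314$$
by
$$3412,\ 4321,\ 1433,\ 3144,\ 1422,\ 2311 .$$
Then $\operatorname{tr}T^\top QT=106-1/24$. In the basis $(1,-1,0,0)/\sqrt2$, $(0,0,1,-1)/\sqrt2$, $(1,1,-1,-1)/2$, we have
$$F^\top QT=-\begin{pmatrix}\frac{593}{72}&0&\frac{\sqrt2}4\\ \frac14&\frac{33}4&0\\ \frac{3\sqrt2}8&0&\frac{15}2\end{pmatrix},\qquad F^\top QF=\begin{pmatrix}\frac{593}{24}&0&\frac{5\sqrt2}8\\0&\frac{99}4&0\\ \frac{5\sqrt2}8&0&\frac{99}4\end{pmatrix}.$$
Hence $\operatorname{tr}C_d=98.185\ldots$, whereas $\operatorname{tr}C^*=1080/11=98.181\ldots$.

**6. A smallest Patterson design which is not UO.** Let $p=3$ and let $v\ge4$ be even. The smallest Patterson design then has $t=v-1$ and $\lambda=2$. It is given by the sequences $(i,j,i\circ j)$, $i\ne j$, of an idempotent Latin square. By Theorem 4.1 it is A-, D- and E-optimal. The next result shows that the condition $\lambda=1$ of Theorem 3.1 cannot be weakened to $\lambda\le2$.

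THEOREM 6.1. *Let $v=2w$, where $w\equiv3\pmod4$ is a sufficiently large prime. Then the Patterson design with $p=3$ and $n=v(v-1)$ is not UO for direct effects in $\Omega$.*

Label the treatments $j$ and $j'$, $j\in\mathbb Z_w$. Let $a$ be an odd integer nearest to $w/6$. Let $\pi$ fix $0$ and interchange $2j-1$ and $2j$ for $1\le j\le(w-1)/2$. Develop the following $4w-2$ sequences modulo $w$:

1. $(0,25s,9s)$ for each nonzero square $s$, once in unprimed symbols and three times in primed symbols.
2. $(0,j',\pi(j)')$ for $0\le j<a$, and $(j',0,\pi(j)')$ for $a\le j<w$.
3. $(j',\pi(j)',0)$ three times for each $3\le j<a$; also $(i',j',0)$ twice for $(i,j)=(0,1),(1,2),(2,0)$ and once for each of the reversed pairs.
4. In primed symbols: $(0,2,1)$, $(0,-1,1)$, $(0,3,1)$ and $(3,0,1)$ once each; $\pm(0,1,2)$ twice each; and $\pm(0,2,1)$, each $(w-3a-8)/2$ times.

The design is regular. By (2.5), it is enough to show that $\limsup\|\Pi Z\|^2<1/12$ as $w\to\infty$, where $Z=Z(1/2)$.

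A subject with sequence $(i,j,l)$ contributes
$$\varepsilon_i(3\varepsilon_j-2\varepsilon_l)^\top+\varepsilon_j(4\varepsilon_l-3\varepsilon_i)^\top$$
to $M=6F^\top B(T+F/2)$. This matrix consists of four circulant blocks. Since $-1$ is not a square, each copy of the sequences in item 1 contributes $J-I$. Items 2 and 3 make the unprimed–primed block $J$ and the primed–unprimed block $3J$.

In the primed block, item 2 contributes $4$ at difference $0$. The only other contributions of items 2–4 are at the differences $(-2,-1,1,2)$. They are, respectively,
$$(3a-w-2)(0,1,1,0),\qquad(3,-6,6,-3),\qquad(-5,15,3,3)+(w-3a-8)(0,1,1,0),$$
and their sum is $(-2,-1,-1,0)$. So a row of the primed block differs from the constant $3$ by $1,-2,-1,-1$ in four places. The squares of these differences sum to $7$.

Let $\mathcal V$ be the space of vectors summing to zero on each of the two classes of treatments. Let $h$ equal $v^{-1/2}$ on the unprimed class and $-v^{-1/2}$ on the primed class. By the cyclic symmetry, $\Pi$ projects $Z\mathcal V$ onto $BF\mathcal V$, and projects $Zh$ onto the span of $BP$ and $QFh$.

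The off-diagonal blocks of $A$ are $-J/3$, and so vanish on $\mathcal V$. On $\mathcal V$ the unprimed block of $A$ has eigenvalue $(4w-1)/3$. The primed block has diagonal elements $4w-2$. Item 1 adds $1$ to its eigenvalues on $\mathcal V$, and the $w$ sequences of items 3 and 4 subtract at most $2w/3$. These eigenvalues are therefore at least $10w/3-1$. Hence $\mathcal V$ contributes to $\|\Pi Z\|^2$ at most
$$\frac1{36}\Big\{\frac{3(w-1)}{4w-1}+\frac{21w}{10w-3}\Big\}\longrightarrow\frac{2.85}{36}<\frac1{12}.$$

It remains to treat $h$. Counting gives $e_i=\mp(w/3)(4,2,3)^\top+O(1)$ on the two classes. Thus $U_i(1/2)=O(1)$, and the projection of $Zh$ onto $BP$ has squared norm $O(1/w)$. Since $h^\top Mh=-2$, we also have $\langle QFh,Zh\rangle=O(1)$.

Each class occupies a proportion of the first period that is bounded away from zero. Hence $\|QFh\|^2$ is at least a constant times $w$. It follows that $\|\Pi Zh\|^2=O(1/w)$, which completes the proof. ∎

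**7. Residual effects.** For residual effects the restriction imposed in [12] cannot be dropped.

THEOREM 7.1. *If $t\ge2$, in particular if $p<v$, then $d^*$ is not UO for residual effects in $\Omega$.*

Choose a subject of $d^*$, ending in $(a,b)$ say, and change its ending to $(a,a)$. Let $T$ and $F$ refer to $d^*$. Let $\chi$ indicate the altered cell, and put $h=\varepsilon_a-\varepsilon_b$. The new design has the same $F$, and has $T_1=T+\chi h^\top$ in place of $T$.

By (2.1), $G=Q(F+T/p)$ satisfies $T^\top G=0$. So $\|G\|^2$ is the trace of the information matrix of $d^*$ for residual effects. For the new design the trace is
$$\|G_1\|^2-\operatorname{tr}R^\top(T_1^\top QT_1)^+R,\qquad G_1=G+Q\chi h^\top/p,\quad R=T_1^\top G_1 .$$

Let $n_u$ and $\tilde n_u$ be the original treatment counts of the chosen subject, in all periods and in the first $k$ periods. Then
$$\begin{gathered}q=\chi^\top Q\chi=\frac kp\Big(1-\frac1n\Big)\ge\frac59,\qquad\tau=T^\top Q\chi=\varepsilon_b-\frac{n_u}p,\\ \psi=G^\top\chi=H\Big(\varepsilon_a-\frac{\tilde n_u}p\Big)+\frac\tau p .\end{gathered}$$
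We have $h^\top\tau=-1$ and $h^\top\psi=(p-2)/p$. Therefore
$$\|G_1\|^2-\|G\|^2=2(p-2+q)/p^2. \tag{7.1}$$

The components of $\tau$ and $\psi$ orthogonal to $h$ satisfy
$$\|\tau_\perp\|^2=\frac12-\frac1p,\qquad\|\psi_\perp\|^2\le\frac12+\frac1p-\frac2{p^2}-\frac3{p^3}.$$
Since $R=h\psi^\top+(\tau+qh)h^\top/p$ and $q<k/p$,
$$\|R\|^2=\frac{(p-3+2q)^2}{p^2}+2\|\psi_\perp\|^2+\frac{2\|\tau_\perp\|^2}{p^2}\le\frac2{p^2}\Big(p^2-3-\frac2p+\frac2{p^2}\Big).$$

Further,
$$T_1^\top QT_1=v\lambda H-(1-q)hh^\top+\tau_\perp h^\top+h\tau_\perp^\top .$$
Its smallest eigenvalue on contrasts is
$$v\lambda-(1-q)-\sqrt{(1-q)^2+1-2/p}\ \ge\ v\lambda-\tfrac65,$$
where we use $1-q\le1/p+k/(2p^2)$. The integer $v\lambda$ exceeds $2k$, so this eigenvalue is at least $2p-11/5$. Comparing with (7.1), we see that the trace increases if
$$\Big(p-\frac{13}9\Big)\Big(2p-\frac{11}5\Big)>p^2-3-\frac2p+\frac2{p^2}.$$
For $p=3$ the two sides are $266/45$ and $250/45$. For $p\ge4$ the left side exceeds $p^2-3$. ∎
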